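\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\ddb{\sqrt{-1}\,\partial\overline\partial}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}

\title{Detecting smoothness from the link by moving the singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Fernex and Tu proved that a normal isolated singularity whose link is the
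standard contact sphere is a smooth point, provided that some component of the
exceptional divisor of its normalized blow-up is generically reduced. Their
proof rests on McLean's formula for minimal discrepancies in terms of Reeb
orbits. We give a short proof that uses neither Reeb orbits nor discrepancies.
A standard link allows the singular point to be moved symplectically, and a
rigid rational curve is forced to follow it. The maximum principle then shows
that a general projection to $\C^n$ has only one sheet. The same projection
gives an elementary proof of their theorem on minimal log discrepancies.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complex analytic variety $X \subset \C^N$ of dimension $n$ that
contains the origin and is smooth in a punctured neighborhood of it. A small
sphere around $0$ meets $X$ transversally in a manifold $L_X$, the \emph{link}
of $X$ at $0$ \cite{Mil68}. Mumford showed that a normal surface is smooth at
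any point whose link is a $3$-sphere \cite{Mum61}. Brieskorn's examples show
that the topology of the link no longer detects smoothness when $n \ge 3$
\cite{Bri66}.

The complex tangent hyperplanes of $L_X$ form a contact structure, which up to
isomorphism depends only on the analytic germ $(X,0)$ \cite{Var80}. For a
smooth germ one obtains the standard contact sphere $S^{2n-1} \subset \C^n$.

\begin{question}[\cite{McL16}]
\label{q:McL}
If $X$ is normal and $L_X$ is contactomorphic to the standard contact sphere,
must $X$ be smooth at $0$?
\end{question}

McLean answered this positively for $n = 3$. De Fernex and Tu did so in every
dimension, for points $x \in X$ that satisfy the following condition:
\begin{itemize}
\item[$(*)$] some irreducible component of the exceptional divisor of the
normalized blow-up of $X$ at $x$ is generically reduced.
\end{itemize}
Here the exceptional divisor is the subscheme defined by the pull-back of the
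maximal ideal of $x$. The purpose of this paper is to give a simpler proof of
their result.

\begin{thm}[{\cite[Theorem~1.4]{dFT16}}]
\label{t:link}
Suppose that $0$ is a normal isolated singularity of a complex analytic variety
$X \subset \C^N$, and that it satisfies $(*)$. Then $L_X$ is contactomorphic to
the standard contact sphere exactly when $0$ is a smooth point of $X$.
\end{thm}

The original proof passes through the minimal log discrepancy. The main theorem
of \cite{McL16}, which computes this invariant from Conley--Zehnder indices of
Reeb orbits, gives $\mld_0(X) = n$. A result of \cite{BdFFU15} shows that $X$
is $\Q$-Gorenstein. One then concludes by the next theorem, a case of a
conjecture of Shokurov.

\begin{thm}[{\cite[Theorem~1.5]{dFT16}}]
\label{t:mld}
If a point $x$ of an $n$-dimensional normal $\Q$-Gorenstein variety $X$
satisfies $(*)$, then $\mld_x(X) \le n$, with equality exactly when $x$ is a
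smooth point.
\end{thm}

In \cite{dFT16}, this is deduced in turn from Ishii's work on Mather
discrepancies \cite{Ish13} and Nobile's theorem on the Nash blow-up
\cite{Nob75}. Since then, Li and Zhou have reproved McLean's formula for Fano
cone singularities \cite{LZ24}. A recent preprint of Landi proves the
inequality $\mld_x(X) \le n$ without assuming $(*)$, but does not address
whether equality forces smoothness \cite{Lan26}.

Our proof of Theorem~\ref{t:link} uses none of these results, not even
Theorem~\ref{t:mld}. Condition $(*)$ provides a finite projection
$\pi \colon (X,0) \to (\C^n,0)$ with an unramified sheet over a cone around a
line. Closing up this one sheet at infinity, we obtain a rigid rational curve
through $0$. If the link is standard, then $0$ is symplectically a smooth
point, so it can be moved to any nearby point. The curve follows it, by
deformation invariance of Gromov--Witten invariants. But the maximum principle
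keeps the curve on its own sheet. Hence there is no other sheet, and $\pi$ is
an isomorphism.

The two substantial results we quote are resolution of singularities and the
deformation invariance just mentioned (Theorem~\ref{t:GW}). Both are general
foundational facts, and both are already inputs to \cite{McL16}. The work done
there on top of them, namely the construction of symplectic neighborhoods of the
exceptional divisor, the index computations and the neck stretching, is not
needed here.

The idea of partially compactifying a resolution and counting a rational curve
transverse to an exceptional divisor is McLean's \cite[Section~7]{McL16}.
Capping off and following holomorphic spheres goes back to Gromov \cite{Gro85}
and to Eliashberg, Floer and McDuff \cite{McD91}. What appears to be new is that
under $(*)$ the compactification can be made holomorphic, and that moving the
singular point then computes the degree of $\pi$ directly.

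The projection also yields Theorem~\ref{t:mld} in a few lines, and we begin
with that. Of Section~\ref{s:mld}, only Lemma~\ref{l:proj} and the paragraph
following its proof are needed for Theorem~\ref{t:link}.

\section{Proof of Theorem~\ref{t:mld}}
\label{s:mld}

Let $X \subset \C^N$ be a normal variety of dimension $n$ satisfying $(*)$ at
$0$. Let $\nu \colon X^+ \to X$ be the normalized blow-up of the maximal ideal
$\fm$ of $0$, and let $E$ be a generically reduced component of its exceptional
divisor $F$.

\begin{lem}
\label{l:proj}
For a general point $y \in E$, there are linear functions $z_1,\dots,z_n$ on
$\C^N$ such that
\begin{enumerate}
\item the origin is an isolated point of $X \cap \{z_1 = \dots = z_n = 0\}$;
\item the functions $z_1, z_2/z_1, \dots, z_n/z_1$ are local coordinates on
$X^+$ centered at $y$, in which $E = \{z_1 = 0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
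The divisor $F$ maps finitely onto the projectivized tangent cone of $X$, which
has dimension $n-1$. Choose $n$ linear forms $z_i$ with no common zero on the
latter. They generate the invertible ideal $\fm\O_{X^+}$ in a neighborhood of
$F$, and since $\nu$ is proper this gives (1).

These forms also define a finite surjective morphism $E \to \P^{n-1}$. At a
general point $y \in E$, the normal variety $X^+$ is smooth, the scheme $F$
coincides with $E$ and is smooth, and $E \to \P^{n-1}$ is \'etale. After a
linear change of the $z_i$, the image of $y$ is $[1:0:\dots:0]$. Then $z_1$
generates $\fm\O_{X^+,y}$, which is the ideal of $E$, and the ratios $z_j/z_1$
restrict to coordinates on $E$ centered at $y$. This gives (2).
\end{proof}

Set $\pi = (z_1,\dots,z_n)$. We recall the standard consequences of (1), for
which see \cite{GR84}. After shrinking $X$ around $0$, the map $\pi$ is a finite
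(in particular, proper) map onto a connected neighborhood of $0 \in \C^n$, with
$\pi^{-1}(0) = \{0\}$. It is open and is a branched covering. If its degree is
one, then it is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{t:mld}]
We may assume that $X \subset \C^N$ and $x = 0$. Recall that $\mld_0(X)$ is the
infimum of the log discrepancies $a_G(X) = 1 + \ord_G(K_Y - f^*K_X)$, where
$f \colon Y \to X$ is a resolution and $G \subset f^{-1}(0)$ is a prime divisor.

The form $\sigma = dz_1 \wedge \dots \wedge dz_n$ is regular on the smooth locus
of $X$, and near $y$ we have
\[
\nu^*\sigma = z_1^{n-1}\, dz_1 \wedge d(z_2/z_1) \wedge \dots \wedge d(z_n/z_1).
\]
So the divisor of $\sigma$ is an effective canonical divisor $K_X$. Choose
$m > 0$ such that $mK_X$ is Cartier, with equation $h \in \O_{X,0}$. Then
\[
\mld_0(X) \le a_E(X) = n - \tfrac1m \ord_E(h) \le n.
\]

If $\mld_0(X) = n$, then $\ord_E(h) = 0$, so $h$ is a unit. We can therefore
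shrink $X$ so that $\pi$ is finite onto a ball and is a local isomorphism on the
smooth locus. The complement of $\pi(\Sing X)$ in the ball is simply connected,
as $\pi(\Sing X)$ has codimension at least two. Its inverse image is a connected
unramified cover of it. Hence $\pi$ has degree one, and $X$ is smooth at $0$.

Conversely, suppose that $X$ is smooth at $0$, with coordinates $x_1,\dots,x_n$
centered there. If $t$ is an equation of $G$ at a general point, then $t$
divides each $f^*x_i$, so $t^{n-1}$ divides
$f^*(dx_1 \wedge \dots \wedge dx_n)$. Thus $a_G(X) \ge n$ for every $G$.
\end{proof}

\begin{rmk}
The formula for $a_E(X)$ is an instance of the usual comparison of discrepancies
under a finite map \cite[Proposition~5.20]{KM98}, and the formula for
$\nu^*\sigma$ replaces the part of \cite{Ish13} used in \cite{dFT16}. The
covering argument is purity of the branch locus. If one quotes the
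Zariski--Nagata theorem in its place, the proof works over any algebraically
closed field of characteristic zero.
\end{rmk}

\section{Proof of Theorem~\ref{t:link}}

The link of a smooth point is standard by \cite{Var80}, and normal curves are
smooth. So we assume that $n \ge 2$ and that $L_X$ is the standard contact
sphere, and we show that $\pi$ has degree one. The assumption on the link is not
used until Lemma~\ref{l:move}.

By \cite{Hir64}, after shrinking $X$ there is a resolution $f \colon Y \to X$
that factors through $X^+$ and is the blow-up of an ideal $(g_0,\dots,g_k)$
vanishing only at $0$. The map $Y \to X^+$ is an isomorphism over a general
point of $E$. We write $E$ also for the strict transform in $Y$, and regard the
point $y$ of Lemma~\ref{l:proj} as a point of $Y$.

Write $z = z_1$ and $w = (z_2,\dots,z_n)$. Replacing $(z,w)$ by
$(3z/\eta, 3w/\eta^2)$ for a small $\eta > 0$ and shrinking $X$, we arrange the
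following: $X \setminus \{0\}$ is smooth, the map
\[
\pi = (z,w) \colon X \to \{|z| < 3,\ |w| < 3\}
\]
is finite with $\pi^{-1}(0) = \{0\}$, and the chart $(z,w/z)$ at $y$ has image
$\{|z| < 3,\ |w/z| < 1\}$. The part of this chart where $z \ne 0$ is an open
subset of $X$, which $\pi$ maps isomorphically onto $\{|w| < |z| < 3\}$. Let $s$
be the inverse of this isomorphism.

We now close up this sheet. Let $B = \{|w| < 1\} \subset \C^{n-1}$, and consider
the open subset
\[
M_0 = \{ x \in X \mid |w(x)| < 1, \text{ and either } |z(x)| < 2
\text{ or $x$ is in the image of $s$} \}
\]
of $X$. Let $M$ be obtained by gluing $\{z \in \P^1 \mid |z| > 2\} \times B$ to
$M_0$ by means of $s$, along the locus $2 < |z| < 3$. The projection extends to
a holomorphic map
\[
\pi = (z,w) \colon M \to \P^1 \times B .
\]
Each fiber of $\pi$ lies in one of the two pieces, so $M$ is Hausdorff. It is a
complex manifold away from $0$, and we denote its complex structure by $J_0$.
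The section $s$ extends over
\[
\Gamma = \{(z,w) \in \P^1 \times B \mid |w| < |z|\},
\]
and $s(\Gamma)$ contains every point of $M$ with $|z| \ge 2$. The set
$s(\Gamma)$ is open in $M$. It is also closed in $\pi^{-1}(\Gamma)$, being the
fixed locus of $s \circ \pi$.

Finally, let $U = \{|z| < 1\} \subset M$. This set is connected. Indeed,
$\pi \colon U \to \{|z| < 1\} \times B$ is open and closed, so each connected
component of $U$ maps onto the target and therefore contains $0$.

\begin{lem}
\label{l:kahler}
There is a K\"ahler form $\omega$ on $M \setminus \{0\}$ that agrees near $0$
with the restriction of the Euclidean form $\ddb|x|^2$ of $\C^N$.
\end{lem}

\begin{proof}
Let $\chi(z)$ be a smooth function with compact support in $\{|z| < 3\}$ that
equals $1$ near $\{|z| \le 2\}$. Let $\tau$ be a smooth convex nondecreasing
function that is constant near $0$ and satisfies $\tau(t) = t$ for $t \ge 1$.
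For $c > 0$, set
\[
\omega = \ddb\big(\chi(z)|x|^2\big)
+ c\,\ddb\,\tau\big(\log(1+|z|^2) + |w|^2\big).
\]
The second term is semipositive and vanishes near $0$. The first is positive
where $|z| \le 2$. Where $|z| \ge 2$, both terms extend smoothly to the compact
set $\{|z| \ge 2\} \times \overline B$, and the second is positive there. So
$\omega$ is K\"ahler for large $c$.
\end{proof}

The next lemma says that a curve in $M$ cannot change sheets, even if it fails
to be holomorphic over one or two disks.

\begin{lem}
\label{l:sheet}
Let $0 < r < 1$, let $D'$ be either empty or a closed disk in
$\{r < |z| < 1\}$, and set
\[
D = \{|z| \le r\} \cup D', \qquad
K = \{x \in M \mid z(x) \in D,\ |w(x)| \le r\}.
\]
Let $v \colon \Sigma \to M$ be a continuous map from a compact connected nodal
curve that is holomorphic on $v^{-1}(M \setminus K)$. Suppose that $v(\Sigma)$
meets both $K$ and $\{z = \infty\}$. Then $|w| \le r$ on $v(\Sigma)$, and every
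point of $v(\Sigma)$ with $|z| > r$ belongs to $s(\Gamma)$.
\end{lem}

\begin{proof}
If the maximum of $|w \circ v|$ were larger than $r$, then by the maximum
principle the closed set where it is attained would also be open. It would be
all of $\Sigma$, and $v(\Sigma)$ would miss $K$. This proves the first
assertion.

Let $\zeta = z \circ v$. By the first assertion, $v$ maps $\{|\zeta| > r\}$ into
$\pi^{-1}(\Gamma)$. Hence
\[
W = \{p \in \Sigma \mid |\zeta(p)| > r,\ v(p) \notin s(\Gamma)\}
\]
is open and closed in $\{|\zeta| > r\}$. In particular,
$\zeta \colon W \to \{z \in \P^1 \mid |z| > r\}$ is proper. This map omits the
value $\infty$, so $W \ne \Sigma$. As $\Sigma$ is connected, every compact open
subset of $W$ is empty.

Let $W' = W \setminus \zeta^{-1}(D)$. The map
$\zeta \colon W' \to \P^1 \setminus D$ is proper and holomorphic, and its target
is connected. If it were nonconstant on an irreducible component of $W'$, then
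the image of that component would be open and closed, and would contain
$\infty$. So the map is locally constant. Its fibers are then compact and open,
hence empty. Thus $W' = \emptyset$, and $W = W \cap \zeta^{-1}(D')$ is itself
compact and open, hence empty.
\end{proof}

We recall two facts from symplectic geometry. An almost complex structure $J$ is
\emph{compatible} with a symplectic form $\Omega$ if $\Omega(\cdot,J\cdot)$ is a
Riemannian metric. The first fact is that any two compatible structures are
joined by a canonical smooth path of compatible structures. The path is defined
pointwise, by applying polar decomposition to the segment between the two
metrics, and it is constant wherever the two structures agree
\cite[Section~2.5]{MS17}. Taking a cut-off function as the parameter, one can
also patch two compatible structures together.

For the second fact, recall that a \emph{stable $J$-holomorphic map of genus
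zero} is a $J$-holomorphic map from a tree of Riemann spheres in which every
contracted component has at least three nodes.

\begin{thm}[Deformation invariance]
\label{t:GW}
Let $(S,\Omega,J_0)$ be a K\"ahler manifold of dimension $n$, not necessarily
compact. Let $A \in H_2(S;\Z)$, and let $J_t$, for $t \in [0,1]$, be a smooth
path of compatible almost complex structures. Assume that
\begin{enumerate}
\item one compact subset of $S$ contains the images of all stable
$J_t$-holomorphic maps of genus zero and class $A$, for all $t$;
\item for $t = 0$ there is, up to isomorphism, exactly one such map, and it is
an embedding of $\P^1$ with normal bundle $\O(-1)^{\oplus(n-1)}$.
\end{enumerate}
Then there is a stable $J_1$-holomorphic map of genus zero and class $A$.
\end{thm}

This is the deformation invariance of genus zero Gromov--Witten invariants
\cite{FO99,LT98}. Condition (1) takes the place of compactness of $S$; the
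theory is stated in this form in \cite[Section~6]{McL16}. By (2), the expected
dimension is zero and the moduli space for $J_0$ is one unobstructed point
without automorphisms. The invariant is therefore $1$, and the moduli space for
$J_1$ cannot be empty.

\begin{prop}
\label{p:curve}
Let $J$ be an $\omega$-compatible almost complex structure on
$M \setminus \{0\}$ that equals $J_0$ outside a compact subset $Q$ of
$U \setminus \{0\}$. Then there is a continuous map $u \colon \Sigma \to M$ from
a compact connected nodal curve that is $J$-holomorphic away from $u^{-1}(0)$,
and whose image contains $0$ and meets $\{z = \infty\}$.
\end{prop}

\begin{proof}
Let $f \colon S \to M$ be the resolution that agrees with $Y \to X$ over $M_0$.
The canonical path $J_t$ from $J_0$ to $J$ is constant outside $Q$, so it lifts
to $S$. Let $\beta$ be a cut-off function equal to $1$ near $0$, with small
support disjoint from $Q$, and set
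\[
\Omega = f^*\omega
+ \delta\,\ddb\Big(\beta \log \sum\nolimits_j |g_j|^2\Big).
\]
Near $f^{-1}(0)$, the manifold $S$ is embedded in $\C^N \times \P^k$, and
$\Omega$ extends as the restriction of a product K\"ahler form. Away from such a
neighborhood the second term is smooth with compact support, so $\Omega$ is
K\"ahler on $S$ for small $\delta > 0$. Since $\Omega = \omega$ near $Q$, every
$J_t$ is compatible with $\Omega$.

Let $C \subset S$ be the closure of $\{s(z,0) \mid z \in \P^1 \setminus \{0\}\}$.
In the chart at $y$ it is the axis $w/z = 0$. Thus $z \colon C \to \P^1$ is an
isomorphism, and $C$ meets the compact divisor $E$ only at $y$, transversally.
The conormal bundle of $C$ has the frame $dz_2,\dots,dz_n$ away from $y$ and the
frame $z^{-1}dz_2,\dots,z^{-1}dz_n$ near $y$. So the normal bundle is
$\O(-1)^{\oplus(n-1)}$. Let $A = [C]$. Any stable map of class $A$ meets $E$,
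because $A \cdot E = 1$. It also meets $\{z = \infty\}$, because its composition
with $z$ has degree one.

We check condition (1) of Theorem~\ref{t:GW}. Choose $r \in (0,1)$ such that
$Q \subset \{|z| \le r,\ |w| \le r\}$. Apply Lemma~\ref{l:sheet}, with
$D' = \emptyset$, to the composition of $f$ with a stable $J_t$-holomorphic map
of class $A$. It shows that this composition has image in the compact set
\[
\{x \in M \mid |z(x)| \le 1,\ |w(x)| \le r\} \cup
s\big(\{|z| \ge 1,\ |w| \le r\}\big).
\]
As $f$ is proper, (1) follows.

For condition (2), consider a stable $J_0$-holomorphic map of genus zero and
class $A$. The function $w$ is constant along it, and the constant is $0$
because the image meets $E$. One component of the domain has degree one over
$\P^1$. Since $\{w = 0\}$ coincides with $C$ near $z = \infty$, this component
maps isomorphically onto $C$. The remaining components have total $\Omega$-area
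zero, so they are contracted, and by stability there are none.

Theorem~\ref{t:GW} now gives a stable $J$-holomorphic map of class $A$, and we
let $u$ be its composition with $f$.
\end{proof}

The contact structure of the link enters only through the next lemma.

\begin{lem}
\label{l:move}
If $L_X$ is contactomorphic to the standard contact sphere, then the smooth
structure and the symplectic form $\omega$ of $M \setminus \{0\}$ extend over
$0$, making the topological space $M$ a smooth symplectic manifold.
\end{lem}

\begin{proof}
On any $\C^m$, let
$\lambda_m = \frac{\sqrt{-1}}{2}\sum_j (x_j\,d\overline x_j - \overline x_j\,dx_j)$.
Let $\rho = |x|^2$, and choose $\epsilon$ so small that, on
$X^* = X \cap \{0 < |x| \le \epsilon\}$, we have $\omega = d\lambda_N$ and
$\rho$ has no critical points. The contact structure of
$L_X = X \cap \{|x| = \epsilon\}$ is the kernel of $\alpha = \lambda_N|_{L_X}$.

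The vector field $Z$ on $X^*$ defined by $\omega(Z,\cdot) = \lambda_N$ is the
orthogonal projection of the radial field $x/2$ to the tangent spaces of $X$.
Hence $0 < Z\rho \le \rho$. By the first inequality every flow line reaches
$L_X$, and by the second none reaches $0$ in finite negative time. The flow
therefore identifies $(X^*,\lambda_N)$ with
$\big((-\infty,0] \times L_X,\ e^t\alpha\big)$.

Let $\psi \colon L_X \to S^{2n-1} \subset \C^n$ be a contactomorphism. Composing
it with complex conjugation if necessary, we have $\alpha = g\,\psi^*\lambda_n$
for a positive function $g$. The map
\[
(-\infty,0] \times L_X \to \C^n, \qquad
(t,p) \mapsto \sqrt{e^t g(p)}\;\psi(p),
\]
pulls $\lambda_n$ back to $e^t\alpha$. It thus gives a symplectomorphism from
$X^*$ onto a compact star-shaped domain with its center removed. This extends to
a homeomorphism of the one-point compactifications, which we take as a chart
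at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:link}]
Regard $M$ as a smooth symplectic manifold by Lemma~\ref{l:move}. The structure
$J_0$ is still defined only on $M \setminus \{0\}$. Let $q \in U$ be any point
with $\pi(q) = (\frac12,0)$. We claim that $q = s(\frac12,0)$.

The compactly supported symplectomorphisms of a connected symplectic manifold
act transitively on it: cutting off linear Hamiltonians in Darboux charts shows
that every orbit is open. So there is a symplectomorphism $\phi$ of $M$, with
compact support in $U$, such that $\phi(0) = q$.

Let $K \subset U$ be the compact set of Lemma~\ref{l:sheet} for $r = \frac15$
and $D' = \{|z - \frac12| \le \frac15\}$. Its interior contains $q$ and $0$, so
the interior of $\phi^{-1}(K)$ contains $0$ and $\phi^{-1}(0)$. The structure
$\phi^*J_0$ is defined, and compatible with $\omega$, away from $\phi^{-1}(0)$.
By patching, we obtain a compatible structure $J$ on $M \setminus \{0\}$ such
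that
\[
J = J_0 \ \text{ near $0$ and near $\phi^{-1}(0)$}, \qquad
J = \phi^*J_0 \ \text{ outside $\phi^{-1}(K)$}.
\]
Then $J = J_0$ also holds outside the compact subset
$\phi^{-1}(K) \cup \Supp\phi$ of $U$, so Proposition~\ref{p:curve} applies
to $J$.

Let $u$ be the map it provides, and let $v = \phi \circ u$. Then $v$ is
holomorphic on $v^{-1}(M \setminus K)$, its image contains the point
$\phi(0) = q$ of $K$, and it meets $\{z = \infty\}$. Since $|z(q)| > r$,
Lemma~\ref{l:sheet} gives $q \in s(\Gamma)$, which proves the claim.

The fiber of $X$ over $(\frac12,0)$ is therefore a single point, and $\pi$ is a
local isomorphism at that point. Hence $\pi$ has degree one, and $X$ is smooth
at $0$.
\end{proof}

\begin{rmk}
If $E$ has multiplicity $e > 1$ in the exceptional divisor, then the sheet is an
$e$-fold cover of the cone. Closing it up in the same way gives a curve with
normal bundle $\O(-e)^{\oplus(n-1)}$, to which Theorem~\ref{t:GW} does not
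apply. So the argument does not settle Question~\ref{q:McL} without $(*)$.
\end{rmk}

\end{document}
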